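\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title{A Short Proof of the Price of Anarchy Bound\\ for One-Sided Matching Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Christodoulou, Filos-Ratsikas, Frederiksen, Goldberg, Zhang and Zhang that, in one-sided matching with unit-sum valuations, Probabilistic Serial and Random Priority have Price of Anarchy $O(\sqrt n)$ and that no mechanism does better. We give a short, self-contained proof. Earlier analyses of Probabilistic Serial trace how a deviation propagates through the eating process. We replace this step with a direct count of the items that unilateral deviations can exhaust by a given time. The only deviation we use is truth-telling. The resulting bound is $2\sqrt n$, and it carries over at once to coarse correlated equilibria and to Bayes-Nash equilibria, even with correlated valuations.
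\end{abstract}

\section{Introduction}

In \emph{one-sided matching} \cite{HZ79}, $n$ items are to be distributed among $n$ agents, one item each and without payments. The agents have private values for the items, and a \emph{mechanism} chooses a lottery over matchings from the values that they report. Since reports are strategic, a mechanism is judged by its equilibria. Its \emph{Price of Anarchy} \cite{KP99} is the largest factor by which the social welfare of an equilibrium can fall short of the optimum.

Christodoulou et al.~\cite{CFFGZZ} determined the best achievable Price of Anarchy when each agent's values sum to one. It is $\Theta(\sqrt n)$, and it is attained by the two standard mechanisms, \emph{Probabilistic Serial} and \emph{Random Priority}. The difficult part is the guarantee for Probabilistic Serial. In this mechanism the agents eat the items simultaneously. When one agent changes her report, some items run out at different times, which redirects other agents, which in turn affects further items. We show that these chains of effects never have to be analyzed.

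\subsection{Our results}

In Section~\ref{sec:upper} we prove that the Price of Anarchy of Probabilistic Serial is at most $2\sqrt n$. Given a profile of reports, we consider the $n$ executions in which a single agent switches to the truth. Our key lemma says that at most $2nt$ items are exhausted by time $t$ in these executions \emph{taken together}. To prove it, we look at each item only in the execution that exhausts it first. An agent who keeps her report is then never seen eating two items at the same time, so consumption can be added up as if there were a single execution. The welfare bound follows by integrating over $t$. The same section proves the bound $2\sqrt n$ for Random Priority.

In Section~\ref{sec:lower} we prove a lower bound of $\lfloor\sqrt n\rfloor/2$ for every mechanism. Sections~\ref{sec:general} and~\ref{sec:ext} extend the upper bounds to coarse correlated equilibria, Bayes-Nash equilibria and unit-range valuations. No proof relies on an outside result. We do not revisit the additional lower bounds of \cite{CFFGZZ}, such as those for deterministic mechanisms and for the Price of Stability.

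\subsection{Discussion and related work}

Probabilistic Serial is due to Bogomolnaia and Moulin \cite{BM01}, and Aziz et al.~\cite{AGMMNW} showed that it has pure Nash equilibria. The analysis in \cite{CFFGZZ} lets an agent move her item in the optimal matching to the top of her list, and shows that its exhaustion time drops by a factor of at most $4$. This rests on a monotonicity property of the process (the deviation brings no other agent to that item sooner), a case analysis, and an estimate of eating speeds. An optimization over the values in the optimal matching then gives roughly $8\sqrt n$. Jiang et al.~\cite{JNVW} extend the factor-$4$ lemma to multi-unit demand and to a cardinal variant of the mechanism, and they treat the indirect effects of a deviation in a separate lemma. Wang et al.~\cite{WWZ} bound the gain from manipulation using a related monotonicity lemma, which they prove by considering the first moment at which it could fail. Our proof needs no monotonicity property and no bound on how far an individual exhaustion time can move. To our knowledge, Lemma~\ref{lem:count} and the proof built on it are new.

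The other ingredients are known. For truthful reports, the welfare of Random Priority was analyzed by Filos-Ratsikas et al.~\cite{FFZ} and Adamczyk et al.~\cite{ASZ}. From these papers and \cite{CFFGZZ} we take the plan of combining the two welfare bounds $1$ and $\Omega(\OPT^2/n)$, as well as the proof of the first bound. Our proof for Random Priority is the round-by-round count of \cite{FFZ,ASZ}, applied to arbitrary reports. Our lower bound is the construction of \cite{CFFGZZ} with its perturbation parameter removed.

Finally, our upper bounds are \emph{smoothness} arguments in the spirit of Roughgarden \cite{R09}, a route that \cite{CFFGZZ} discusses and judges to be harder than the one taken there. That correlated valuations come for free when each deviation depends only on the deviator's own valuation is an observation of Lucier and Paes Leme \cite{LP11}.

\section{Preliminaries}\label{sec:prelim}

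There are $n$ agents and $n$ items. Agent $i$ has a \emph{unit-sum} valuation $u_i=(u_{i1},\dots,u_{in})$, meaning that $u_{ij}\ge0$ and $\sum_j u_{ij}=1$. She reports a valuation $s_i$, possibly different from $u_i$. We write $\bu$ and $\bs$ for the true and the reported profile, and $(s_i',\bs_{-i})$ for $\bs$ with $s_i$ replaced by $s_i'$. A mechanism maps $\bs$ to a random perfect matching, in which agent $i$ receives item $j$ with probability $p_{ij}(\bs)$. The utility of agent $i$, the social welfare and the optimal welfare are
\[
U_i(\bs)=\sum_j p_{ij}(\bs)\,u_{ij},\qquad
\SW(\bs)=\sum_i U_i(\bs),\qquad
\OPT=\max_{\mu}\sum_i u_{i\mu_i},
\]
where $\mu$ ranges over perfect matchings and the dependence on $\bu$ is left implicit. The profile $\bs$ is a \emph{pure Nash equilibrium} if $U_i(\bs)\ge U_i(s_i',\bs_{-i})$ for all $i$ and $s_i'$. The \emph{pure Price of Anarchy} is the supremum of $\OPT/\SW(\bs)$ over all $\bu$ and all pure Nash equilibria $\bs$ for $\bu$.

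The two mechanisms below use only the ranking of the items induced by each report. Ties in a report are broken by an arbitrary fixed rule that does not look at the other reports (see Section~\ref{sec:ties}).

In \emph{Probabilistic Serial}, each item is one unit of a divisible good. At every time $t\in[0,1)$, each agent eats her highest-ranked available item at unit speed. An item is \emph{available} until the moment when all of it has been eaten, and \emph{exhausted} from that moment on. Every item is exhausted by time $1$, and $p_{ij}(\bs)$ is the amount of item $j$ eaten by agent $i$.

In \emph{Random Priority}, the agents are put in a uniformly random order, and each in turn takes her highest-ranked remaining item.

\section{Price of Anarchy guarantees}\label{sec:upper}

Throughout this section, fix true valuations $\bu$, an optimal matching $\mu$, and an \emph{arbitrary} profile of reports $\bs$. Let
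\[
W=\sum_i U_i(u_i,\bs_{-i})
\]
be the sum of the utilities that the agents would get by unilaterally switching to the truth. If $\bs$ is an equilibrium, then $\SW(\bs)\ge W$, so it suffices to bound $W$ from below.

We begin with Probabilistic Serial. Call its execution on $(u_i,\bs_{-i})$ \emph{run $i$}, and call agent $i$ the \emph{deviator} of this run. Let $B(t)$ be the set of items that are exhausted at time $t$ in at least one of the $n$ runs.

\begin{lemma}\label{lem:count}
For every $t\in[0,1]$, we have $|B(t)|\le 2nt$.
\end{lemma}

\begin{proof}
For each item $j$, choose a run in which $j$ is exhausted earliest, and call it \emph{$j$'s run}. Say that agent $k$ is \emph{charged for $j$ at time $x$} if, in $j$'s run, she is not the deviator and is eating $j$ at time $x$.

No agent is charged for two items at the same time. Indeed, suppose that $k$ is charged for both $j$ and $\ell$ at time $x$, where her report $s_k$ ranks $\ell$ above $j$. In $j$'s run she is eating $j$, so $\ell$ is already exhausted there. In $\ell$'s run she is still eating $\ell$. This contradicts the choice of $\ell$'s run.

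Each $j\in B(t)$ is eaten completely by time $t$ in $j$'s run. The deviator eats at most $t$ of it, and the rest is charged to the other agents during $[0,t]$. By the previous paragraph, each agent is charged at most $t$ in total during $[0,t]$. Summing over $j\in B(t)$ gives
\[
|B(t)|\le |B(t)|\,t+nt\le 2nt. \qedhere
\]
\end{proof}

The welfare bound now follows by integration.

\begin{lemma}\label{lem:PS}
Under Probabilistic Serial, $W\ge \OPT/(2\sqrt n)$.
\end{lemma}

\begin{proof}
Let $f_i(t)$ be agent $i$'s value for the best item available at time $t$ in run $i$. She is truthful in that run, so $U_i(u_i,\bs_{-i})=\int_0^1 f_i(t)\,dt$.

Before time $r/n$, fewer than $r$ items are exhausted in run $i$, so $f_i(t)$ is at least the $r$th largest value of agent $i$. Using this on $[\frac{r-1}{n},\frac rn)$ for $r=1,\dots,n$ gives $\int_0^1 f_i(t)\,dt\ge\frac1n\sum_j u_{ij}=\frac1n$. Hence $W\ge1$.

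Next, $f_i(t)\ge u_{i\mu_i}$ unless $\mu_i\in B(t)$. Since all values lie in $[0,1]$, Lemma~\ref{lem:count} gives $\sum_i f_i(t)\ge \OPT-2nt$. As $\OPT\le n$, we obtain
\[
W\ge\int_0^{\OPT/(2n)}(\OPT-2nt)\,dt=\frac{\OPT^2}{4n}.
\]
Multiplying the two bounds yields $W^2\ge\OPT^2/(4n)$.
\end{proof}

\begin{theorem}\label{thm:PS}
Probabilistic Serial has pure Price of Anarchy at most $2\sqrt n$.
\end{theorem}

\begin{proof}
If $\bs$ is a pure Nash equilibrium, then $\SW(\bs)\ge W\ge\OPT/(2\sqrt n)$ by Lemma~\ref{lem:PS}.
\end{proof}

We turn to Random Priority, where rounds take the place of time.

\begin{lemma}\label{lem:RP}
Under Random Priority, $W\ge \OPT/(2\sqrt n)$.
\end{lemma}

\begin{proof}
The items that remain at an agent's turn do not depend on her own report. So if we run the mechanism on $\bs$ and credit each agent with her true value for the best item remaining at her turn, the expected total credit is $W$.

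For each $r$, agent $i$ comes $r$th with probability $1/n$, and her credit is then at least her $r$th largest value. Her expected credit is thus at least $1/n$, and $W\ge1$.

Now condition on the first $r$ rounds, where $0\le r<n$. The agents and items removed so far meet at most $2r$ pairs of $\mu$, so the untouched pairs are worth at least $(\OPT-2r)^+$, where $y^+=\max\{y,0\}$. The next agent is uniform among at most $n$ remaining agents, so her expected credit is at least $(\OPT-2r)^+/n$. Therefore
\[
W\ge\frac1n\sum_{r=0}^{n-1}(\OPT-2r)^+\ge\frac1n\int_0^n(\OPT-2x)^+\,dx=\frac{\OPT^2}{4n}.
\]
Again we multiply the two bounds.
\end{proof}

Since $\SW(\bs)\ge W$ in equilibrium, we obtain the second guarantee.

\begin{theorem}\label{thm:RP}
Random Priority has pure Price of Anarchy at most $2\sqrt n$.
\end{theorem}

\section{Lower bound}\label{sec:lower}

The next theorem covers all mechanisms, including randomized ones and those that use the reported numerical values. As in \cite{CFFGZZ}, we assume that pure Nash equilibria exist, so that the pure Price of Anarchy is defined.

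\begin{theorem}\label{thm:lower}
Every mechanism that has a pure Nash equilibrium for each valuation profile has pure Price of Anarchy at least $\lfloor\sqrt n\rfloor/2$.
\end{theorem}

\begin{proof}
Let $k=\lfloor\sqrt n\rfloor$ and take disjoint groups $G_1,\dots,G_k$ of $k$ agents each. The agents in $G_j$ have value $1$ for item $j$ and $0$ for the other items. Any remaining agents have arbitrary valuations. Let $\bs$ be a pure Nash equilibrium, and in each $G_j$ select an agent who receives item $j$ with probability at most $1/k$.

Now change the true valuation of every unselected agent to $(1/n,\dots,1/n)$. These agents are indifferent among all outcomes and the selected agents are unchanged, so $\bs$ is still an equilibrium. Its welfare is at most $k\cdot\frac1k+(n-k)\cdot\frac1n\le2$. Giving each selected agent her item shows that $\OPT\ge k$.
\end{proof}

\section{General solution concepts}\label{sec:general}

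Lemmas~\ref{lem:PS} and~\ref{lem:RP} hold for every pair $(\bu,\bs)$, so they can be averaged over any distribution.

A \emph{coarse correlated equilibrium} for $\bu$ is a distribution of $\bs$ such that $\EE[U_i(\bs)]\ge\EE[U_i(s_i',\bs_{-i})]$ for every agent $i$ and every fixed report $s_i'$. Mixed Nash and correlated equilibria are special cases. In the Bayesian setting, $\bu$ is drawn from a known prior, and each agent chooses her report, possibly at random, knowing only her own valuation. These choices form a \emph{Bayes-Nash equilibrium} if the same inequality holds conditionally on $u_i$. For both concepts, the Price of Anarchy is the supremum of $\EE[\OPT]/\EE[\SW(\bs)]$.

\begin{theorem}\label{thm:general}
For Probabilistic Serial and for Random Priority, the coarse correlated and the Bayesian Price of Anarchy are at most $2\sqrt n$. The prior need not be a product distribution.
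\end{theorem}

\begin{proof}
In both settings agent $i$ may deviate to $s_i'=u_i$, so $\EE[U_i(\bs)]\ge\EE[U_i(u_i,\bs_{-i})]$. Summing over $i$ and applying Lemma~\ref{lem:PS} or Lemma~\ref{lem:RP} to each realization of $(\bu,\bs)$ gives
\[
\EE[\SW(\bs)]\ge\EE[W]\ge\EE[\OPT]/(2\sqrt n). \qedhere
\]
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Unit-range representation}

Our upper bounds use the normalization only through $0\le u_{ij}\le1$ and $\sum_j u_{ij}\ge1$. Both conditions hold for \emph{unit-range} valuations, where $\min_j u_{ij}=0$ and $\max_j u_{ij}=1$. Theorems~\ref{thm:PS}, \ref{thm:RP} and~\ref{thm:general} therefore hold for these valuations with the same constant.

\subsection{Tie-breaking}\label{sec:ties}

The tie-breaking rule may differ from agent to agent. It may also be drawn at random independently of the reports, because Lemmas~\ref{lem:PS} and~\ref{lem:RP} hold for each fixed rule.

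The convention that tie-breaking ignores the other reports is left implicit in \cite{CFFGZZ}, but it cannot simply be dropped. Suppose that agents who report complete indifference all use one ranking, and that they copy the ranking of the remaining agent whenever exactly one agent reports something else. If everybody reports indifference, then every agent gets the uniform lottery, with or without a unilateral deviation. This is an equilibrium of welfare $1$ for all unit-sum valuations, including those with $\OPT=n$.

\section{Conclusion and Future Work}

The $O(\sqrt n)$ guarantee for Probabilistic Serial comes down to one count: by time $t$, the $n$ truthful deviations together exhaust at most $2nt$ items. Our upper and lower bounds differ asymptotically by a factor of $4$, and it would be interesting to find the best constant that a mechanism can achieve. Another question is whether the same count can shorten the analysis of the multi-unit demand setting in \cite{JNVW}.

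\end{document}
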